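\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\ch}{\mathfrak c}\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}\newcommand{\bq}{\mathbf q}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}
\newcommand{\bt}{\mathbf t}\newcommand{\bh}{\mathbf h}
\newcommand{\bfm}{\mathbf m}\newcommand{\Sm}{\mathcal S}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Coeff}{\operatorname{Coeff}}
\newcommand{\Tres}{\operatorname{Tres}}

\title[The residue formula for vector partitions]
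{A short proof of the residue formula for vector partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix a real vector space $V$ of dimension $n\ge1$ and a lattice
$\Gamma\subset V$ of full rank, with dual $\Gamma^*\subset V^*$. A finite
sequence $\Phi=[\beta_1,\dots,\beta_N]$ in $\Gamma^*$, with repetitions
allowed, determines a linear map $\rho:\R^N\to V^*$, a cone and a zonotope:
\[
\rho(\bx)=\sum_{k=1}^Nx_k\beta_k,\qquad C(\Phi)=\rho(\R_{\ge0}^N),\qquad
\Box(\Phi)=\rho([0,1]^N).
\]
Suppose that $\Phi$ spans $V^*$ and is contained in an open halfspace. For an
exponential-polynomial function $f$ on $\R^N$, form the Euler--MacLaurin sum
\[
\Sm[f,\Phi](\lambda)=\sum_{\bx\in\Z_{\ge0}^N,\ \rho(\bx)=\lambda}f(\bx),
\qquad\lambda\in\Gamma^*.
\]
The choice $f=1$ gives the vector partition function. Szenes and Vergne
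\cite{SV} expressed these sums through Jeffrey--Kirwan residues. Their formula
has the following qualitative consequence, where a \emph{chamber} is a
connected component of what remains of $V^*$ after removing all cones
generated by fewer than $n$ of the $\beta_k$.

\begin{theorem}[\cite{SV}]\label{thm:qual}
For every chamber $\ch$, the function $\Sm[f,\Phi]$ agrees on
$(\ch-\Box(\Phi))\cap\Gamma^*$ with an exponential-polynomial function.
\end{theorem}

The formula itself comes from their main result \cite[Theorem 2.3]{SV}, which
computes the Laurent coefficients of a periodic meromorphic function with a
denominator of the form $\prod_k(1-u_ke^{\beta_k})$. The purpose of this
paper is to give a short proof of that result in its full generality. It is
Theorem~\ref{thm:main} below.

Let us recall the known approaches. The proof in \cite{SV} rests on the
separation theorem of Szenes \cite{Sz}, a partial fraction decomposition with
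control of growth at infinity. The decomposition is built by three successive
inductions \cite[Lemma 1.9, Theorem 1.10, Proposition 1.11]{SV}, and the
formula is then checked on fractions with poles of arbitrary order. De Concini
and Procesi \cite{DP} recast this argument in their theory of toric
arrangements. Closely related formulae in terms of Todd operators have been
obtained by cone decompositions \cite{BV1}, through Dahmen--Micchelli spaces
\cite{DPV2}, by Poisson summation \cite{V}, and by deletion and contraction
\cite{L}. For $f=1$, Theorem~\ref{thm:qual} goes back to Dahmen and Micchelli
\cite{DM}. Elementary proofs of quasi-polynomiality on such enlarged regions
are given in \cite{DPV1} and \cite{BeV}.

Our method is to study the difference $L$ of the two sides of the formula. It
is a linear form which vanishes on derivatives. By one induction on the number
of factors in the denominator, we show that such a form need only be tested on
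fractions with \emph{simple} poles and \emph{linearly independent} $\beta_k$
(Theorem~\ref{thm:red}). For those, the formula is the orthogonality of
characters of a finite group.

The inductive step turns an integer relation $\sum m_k\beta_k=0$ into an
equation $(1-\prod u_k^{-m_k})L(G)=0$ for the fraction $G$ under study. This
says nothing when $\prod u_k^{m_k}=1$, which is always the case for the
partition function. We therefore replace $u_k$ by $u_ke^{\eps\theta_k}$, where
$\eps$ is a \emph{formal} variable. The factor becomes a nonzero element of
the integral domain $\C[[\eps]]$ and can be cancelled. As $\eps$ is formal,
the poles do not move, and there is no limit of residues to justify. We need
no exchange of hyperplanes, no generic point of the chamber, and no evaluation
of a residue at a multiple pole. The only result we quote is the one needed to
define the total residue, and hence to state the theorem.

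\begin{example}
Take $\Gamma^*=\Z$, $\Phi=[1,1]$ and $X=e^z$. The inductive step amounts to
one or the other of the identities
\[
\frac{q_1-q_2}{(1-q_1X)(1-q_2X)}
=\frac{q_1}{1-q_1X}-\frac{q_2}{1-q_2X}
=\frac{X^{-1}}{1-q_1X}-\frac{X^{-1}}{1-q_2X}.
\]
Put $q_k=e^{\eps\theta_k}$ with $\theta_1\ne\theta_2$ and expand in $\eps$.
The coefficients of the middle expression are combinations of $(1-X)^{-1}$ and
its derivatives. If a linear form kills these, then, cancelling $q_1-q_2$ and
setting $\eps=0$, we see that it kills $(1-X)^{-2}$. The first identity is
used for points of the half $[0,1]$ of $\Box(\Phi)=[0,2]$, and the second for
points of $[1,2]$.
\end{example}

Several ingredients are borrowed. The difference equation \eqref{eq:del} is
basic to \cite{DM} and \cite{DPV1}. Telescoping in an order dictated by a
point of the zonotope is the idea of \cite[Lemma 1.8]{SV}, and a form of that
identity with arbitrary integer coefficients is used by Milev \cite{M}.
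Perturbing the weights to avoid multiple poles is a familiar device
\cite{Br,Ba,BV1,V,X}. Lemma~\ref{lem:box} is one half of
\cite[Proposition 1.5]{SV}, and the character sum in \S\ref{sec:formula} is
the simple-pole case of a computation in \cite{SV}; both are proved again
here. What we believe to be new is Theorem~\ref{thm:red} and its proof, in
which the perturbation stays formal and is applied under the linear form.

\section{Reduction to independent denominators}

\subsection{Periodic fractions and their growth}

Throughout, $\Delta\subset\Gamma^*$ is a finite set which spans $V^*$ and lies
in an open halfspace. In Sections 1 and 2, $\Phi$ denotes any finite sequence
of elements of $\Delta$. It need not span $V^*$, and it may be empty.

We write $e^\xi$ for the function $z\mapsto e^{\pr\xi z}$ on $V_\C$. Let $M$
be the $\C$-algebra of meromorphic functions generated by the $e^\xi$ with
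$\xi\in\Gamma^*$ and the $(1-ue^\alpha)^{-1}$ with $\alpha\in\Delta$,
$u\in\C^*$. This is the algebra $M^{\Gamma\mathcal A}$ of \cite{SV}, for the
arrangement $\mathcal A$ defined by $\Delta$. It is stable under the
directional derivatives $\partial_v$, $v\in V$. Each of its elements has a
presentation
\begin{equation}\label{eq:F}
F=\frac{\sum_{\xi\in I}c_\xi e^\xi}{\prod_{k=1}^N(1-u_ke^{\beta_k})},
\end{equation}
with $I\subset\Gamma^*$ finite, $c_\xi,u_k\in\C^*$, and
$\Phi=[\beta_1,\dots,\beta_N]$ a sequence in $\Delta$.

\begin{definition}
Given $F\in M$, choose $z_0\in V_\C$ outside its poles. The set $\Box(F)$
consists of those $\mu\in V^*$ for which $e^{\tau\pr\mu v}F(z_0+\tau v)$ is
bounded as $\tau\to+\infty$, whatever the vector $v\in V$.
\end{definition}

All we need to know about this set is the next lemma, which holds for any
choice of $z_0$.

\begin{lemma}\label{lem:box}
If $F$ is given by \eqref{eq:F} and $\mu\in\Box(F)$, then
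$\mu+\xi\in\Box(\Phi)$ for every $\xi\in I$.
\end{lemma}

\begin{proof}
The support function of the compact convex set $\Box(\Phi)$ is
$H(v)=\sum_k\max(0,\pr{\beta_k}v)$. Assume $I\ne\emptyset$. For $v$ outside
finitely many hyperplanes, the numbers $\pr\xi v$, $\xi\in I$, are distinct
and the numbers $\pr{\beta_k}v$ are nonzero. Then $|F(z_0+\tau v)|$ is
asymptotic to a positive constant times
\[
\exp\Bigl(\tau\bigl(\max_{\xi\in I}\pr\xi v-H(v)\bigr)\Bigr).
\]
Hence $\pr{\mu+\xi}v\le H(v)$ for all $\xi\in I$. By continuity this holds for
every $v\in V$, which means that $\mu+\xi\in\Box(\Phi)$.
\end{proof}

\subsection{Linear forms vanishing on derivatives}

For $\lambda\in\Gamma^*$ and $\bu\in(\C^*)^N$, put
\[
G(\lambda,\Phi,\bu)=\frac{e^{-\lambda}}{\prod_{k=1}^N(1-u_ke^{\beta_k})}.
\]
We abbreviate $\prod_ku_k^{x_k}$ to $\bu^\bx$, and denote the standard basis
of $\Z^N$ by $w_1,\dots,w_N$.

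\begin{theorem}\label{thm:red}
Let $a\in V^*$, and let $L:M\to\C$ be a linear form with $L(\partial_vF)=0$
for all $v\in V$ and $F\in M$. If the statement
\begin{equation}\label{eq:van}
L\bigl(G(\lambda,\Phi,\bu)\bigr)=0\quad
\text{for all $\bu$ and all $\lambda$ with } a\in\lambda+\Box(\Phi)
\end{equation}
holds for every linearly independent sequence $\Phi$, including the empty one,
then it holds for every sequence $\Phi$.
\end{theorem}

\begin{proof}
Apply $L$ coefficient by coefficient to obtain a $\C[[\eps]]$-linear map
$L:M[[\eps]]\to\C[[\eps]]$. Given $\Phi$ and $\bu$, take real numbers
$\theta_1,\dots,\theta_N$ linearly independent over $\Q$, and set
\[
q_k=u_ke^{\eps\theta_k}\in\C[[\eps]].
\]
The series $1-q_ke^{\beta_k}$ is invertible in $M[[\eps]]$, because its
constant term is invertible in $M$. So $G(\lambda,\Phi,\bq)$ is an element of
$M[[\eps]]$. We show by induction on $N$, for all such $\Phi$ and $\bq$, that
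\begin{equation}\label{eq:claim}
L\bigl(G(\lambda,\Phi,\bq)\bigr)=0\quad\text{whenever }a\in\lambda+\Box(\Phi).
\end{equation}
The theorem follows on setting $\eps=0$.

\smallskip
\emph{Case 1: $\Phi$ is linearly independent.} This includes $N=0$. Choose
$v\in V$ with $\pr{\beta_k}v=\theta_k$ for all $k$. The substitution
$z\mapsto z+\eps v$ changes $u_ke^{\beta_k}$ into $q_ke^{\beta_k}$, so
Taylor's formula gives
\begin{equation}\label{eq:taylor}
G(\lambda,\Phi,\bq)=e^{\eps\pr\lambda v}\sum_{j\ge0}\frac{\eps^j}{j!}\,
\partial_v^{\,j}G(\lambda,\Phi,\bu).
\end{equation}
The form $L$ kills the term $j=0$ by \eqref{eq:van}, and the other terms
because they are derivatives.

\smallskip
\emph{Case 2: $\Phi$ is linearly dependent.} As the $\beta_k$ lie in a
lattice, there is a nonzero $\bfm\in\Z^N$ with $\rho(\bfm)=0$. Label each unit
cube $Q_\bx=\bx+[0,1]^N$, $\bx\in\Z^N$, with the series
\[
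\varphi(\bx)=\bq^{-\bx}\,L\bigl(G(\lambda+\rho(\bx),\Phi,\bq)\bigr).
\]
We claim that all cubes meeting the affine space
\[
A=\{\bt\in\R^N\mid\lambda+\rho(\bt)=a\}
\]
carry the same label.

Let $\Phi'$ and $\bq'$ be obtained by deleting the $k$th entries of $\Phi$ and
$\bq$. Multiplication by $1-q_ke^{\beta_k}$ removes the $k$th factor of the
denominator, and therefore
\begin{equation}\label{eq:del}
\varphi(\bx)-\varphi(\bx-w_k)
=\bq^{-\bx}\,L\bigl(G(\lambda+\rho(\bx),\Phi',\bq')\bigr).
\end{equation}
Suppose that a point $\bt\in A$ lies in both $Q_\bx$ and $Q_{\bx-w_k}$. Then
$\bt-\bx$ lies in $[0,1]^N$ and its $k$th coordinate is zero, so
\[
a=\lambda+\rho(\bx)+\rho(\bt-\bx)\in\lambda+\rho(\bx)+\Box(\Phi').
\]
By the induction hypothesis, \eqref{eq:del} vanishes.

For a fixed $\bt\in A$, the set $\{\bx\mid\bt\in Q_\bx\}$ is a product of $N$
sets, each made of one integer or two consecutive integers. Changing one
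coordinate at a time, we see that all cubes containing $\bt$ have the same
label, say $\psi(\bt)$. Any cube which contains a point close enough to $\bt$
contains $\bt$ itself. Thus $\psi$ is locally constant on the connected set
$A$, and the claim follows.

Since $a\in\lambda+\Box(\Phi)$, the space $A$ meets $Q_0$. Since $A+\bfm=A$,
it also meets $Q_\bfm$. Using $\rho(\bfm)=0$ once more, we get
\[
\varphi(0)=\varphi(\bfm)=\bq^{-\bfm}\varphi(0).
\]
The coefficient of $\eps$ in $1-\bq^{-\bfm}$ is
$\bu^{-\bfm}\sum_km_k\theta_k\ne0$, and $\C[[\eps]]$ has no zero divisors.
Hence $\varphi(0)=0$, which is \eqref{eq:claim}.
\end{proof}

\section{Laurent coefficients and residues}

The first two subsections recall the definitions of the two sides of the
formula.

\subsection{The Laurent expansion}

Let $F$ be as in \eqref{eq:F}. As $\Delta$ lies in an open halfspace, there
are points $z$ where $\operatorname{Re}\pr\alpha z$ is as negative as we wish
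for all $\alpha\in\Delta$. In that region, expanding each
$(1-u_ke^{\beta_k})^{-1}$ as a geometric series represents $F$ by a convergent
Laurent series
\[
r^+(F)=\sum_{\lambda\in\Gamma^*}\Coeff(r^+(F),\lambda)\,e^\lambda .
\]
By uniqueness of Laurent expansions, $r^+(F)$ depends only on $F$, and does so
linearly. Differentiating term by term gives
\begin{equation}\label{eq:ct}
\Coeff(r^+(\partial_vF),0)=0 .
\end{equation}

\subsection{Total residues and chambers}

Let $R_\Delta$ be the algebra of rational functions on $V_\C$ whose
denominators are products of elements of $\Delta$. Let $S_\Delta$ be the span
of the fractions $f_\sigma=\prod_{\alpha\in\sigma}\alpha^{-1}$, where
$\sigma\subset\Delta$ runs through the bases of $V^*$. Brion and Vergne
\cite[Proposition 7]{BV2} showed that, for any finite spanning set $\Delta$ of
nonzero linear forms,
\begin{equation}\label{eq:BV}
R_\Delta=S_\Delta\oplus\sum_{v\in V}\partial_vR_\Delta .
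\end{equation}
The \emph{total residue} $\Tres$ is the projection onto $S_\Delta$. It is
applied to a germ $g=P/D$, with $P$ holomorphic near $0$ and $D$ a product of
elements of $\Delta$, by first taking the homogeneous component of $g$ of
degree $-n$. We have:
\begin{itemize}
\item[(T1)] $\Tres(\partial_vg)=0$;
\item[(T2)] $\Tres(Pf_\sigma)=P(0)f_\sigma$;
\item[(T3)] $\Tres(P/D)=0$ if the factors of $D$ do not span $V^*$.
\end{itemize}
The first two properties are immediate. For the third, we may assume that $P$
is a polynomial. Take $v\ne0$ annihilated by the factors of $D$, and a
polynomial $P_1$ with $\partial_vP_1=P$. Then $P/D=\partial_v(P_1/D)$.

\begin{definition}
For $F\in M$ and $\lambda\in\Gamma^*$, let
\[
s[F,\Gamma](\lambda)=\sum_{p\in V_\C/2\pi i\Gamma}
\Tres\bigl(e^{\pr\lambda{z-p}}F(p-z)\bigr)\in S_\Delta .
\]
\end{definition}

With $F$ as in \eqref{eq:F}, the germ of $F(p-z)$ at $z=0$ has the form $P/D$,
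where $D$ is the product of those $\beta_k$ for which
$u_ke^{\pr{\beta_k}p}=1$. By (T3), the point $p$ contributes only if these
$\beta_k$ span $V^*$. This leaves finitely many $p$, which form the reduced
set of poles of \cite{SV}.

Remove from $V^*$ all cones generated by fewer than $n$ elements of $\Delta$.
The connected components of the rest are the (big) \emph{chambers}. The
complement of $C(\Delta)$ is one of them. For a chamber $\ch$ and a basis
$\sigma\subset\Delta$, the boundary of $C(\sigma)$ misses $\ch$, so $\ch$ is
either disjoint from $C(\sigma)$ or contained in its interior.

Let $\vol(\sigma)=|\Gamma^*/\Z\sigma|$. This is the volume of $\Box(\sigma)$
for the measure normalized by $\Gamma^*$. The \emph{Jeffrey--Kirwan residue}
\cite{JK,BV2} is the linear form on $S_\Delta$ given by
\[
J\pr\ch{f_\sigma}=
\begin{cases}
1/\vol(\sigma)&\text{if }\ch\subset C(\sigma),\\
0&\text{otherwise.}
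\end{cases}
\]
It is well defined because $f_\sigma$ is the Laplace transform of the
indicator function of $C(\sigma)$ divided by $\vol(\sigma)$, and the Laplace
transform is injective.

\subsection{The residue formula}\label{sec:formula}

We can now state and prove the theorem of Szenes and Vergne.

\begin{theorem}\label{thm:main}
Let $F\in M$ and $\lambda\in\Gamma^*$, and let $\ch$ be a chamber which meets
$\lambda+\Box(F)$. Then
\begin{equation}\label{eq:main}
\Coeff(r^+(F),\lambda)=J\pr\ch{s[F,\Gamma](\lambda)} .
\end{equation}
\end{theorem}

\begin{proof}
Define a linear form on $M$ by
\[
L(E)=\Coeff(r^+(E),0)-J\pr\ch{s[E,\Gamma](0)},\qquad E\in M,
\]
so that \eqref{eq:main} reads $L(e^{-\lambda}F)=0$. By \eqref{eq:ct} and (T1),
$L$ vanishes on derivatives. We claim that, for all $\nu\in\Gamma^*$, $\Phi$
and $\bu$,
\begin{equation}\label{eq:elem}
L\bigl(G(\nu,\Phi,\bu)\bigr)=0\quad\text{whenever $\ch$ meets }\nu+\Box(\Phi).
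\end{equation}
This implies the theorem. Indeed, \eqref{eq:F} gives
$e^{-\lambda}F=\sum_{\xi\in I}c_\xi\,G(\lambda-\xi,\Phi,\bu)$, and
Lemma~\ref{lem:box} gives $\lambda+\Box(F)\subset\lambda-\xi+\Box(\Phi)$ for
each $\xi\in I$.

By Theorem~\ref{thm:red}, applied to each $a\in\ch$, it suffices to prove
\eqref{eq:elem} for linearly independent $\Phi$. Write $G=G(\nu,\Phi,\bu)$,
and let $a=\nu+\rho(\bt)\in\ch$ with $\bt\in[0,1]^N$. Since $\rho$ is
injective,
\begin{equation}\label{eq:geom}
\Coeff(r^+(G),0)=
\begin{cases}
\bu^\bx&\text{if }\nu=\rho(\bx)\text{ with }\bx\in\Z^N_{\ge0},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Suppose first that $a\notin C(\Phi)$. Then $\nu\notin C(\Phi)$, and
\eqref{eq:geom} is zero. If $N<n$, then $s[G,\Gamma](0)=0$ by (T3). If $N=n$,
then $s[G,\Gamma](0)$ is a multiple of $f_\Phi$ by (T2) and (T3), and
$J\pr\ch{f_\Phi}=0$. Thus $L(G)=0$.

Suppose now that $a\in C(\Phi)$. As $a$ belongs to the chamber $\ch$, the
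sequence $\Phi$ is a basis and $\ch$ lies in the interior of $C(\Phi)$. The
points $p$ contributing to $s[G,\Gamma](0)$ are the solutions of
\[
e^{-\pr{\beta_k}p}=u_k,\qquad k=1,\dots,n,
\]
and by (T2) each contributes $e^{-\pr\nu p}f_\Phi$. Modulo $2\pi i\Gamma$, the
solutions form a coset of the character group of $\Gamma^*/\Z\Phi$, which has
order $\vol(\Phi)$. Hence $J\pr\ch{s[G,\Gamma](0)}$ is the average of
$e^{-\pr\nu p}$ over this coset. The average is $0$ if $\nu\notin\Z\Phi$, and
it is $\bu^\bx$ if $\nu=\rho(\bx)$ with $\bx\in\Z^n$. In the latter case
$a=\rho(\bx+\bt)$ is interior to $C(\Phi)$, so $x_k>-t_k\ge-1$, that is,
$x_k\ge0$ for all $k$. In both cases the average equals \eqref{eq:geom}, and
$L(G)=0$.
\end{proof}

\begin{remark}
In \cite[Theorem 2.3]{SV} the chamber is required to meet the interior of
$\lambda+\Box(F)$. Theorem~\ref{thm:main} contains that statement, and it also
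allows $\Box(F)$ to have empty interior.
\end{remark}

\section{Partition functions and Euler--MacLaurin sums}

For completeness, we derive the formulae for the sums of the Introduction in
the same way as \cite{SV}. Let $\Phi$ span $V^*$ and lie in an open halfspace,
and let $\Delta$ be the set of its entries. For $\by\in\C^N$ and
$\bh\in\Z_{>0}^N$, put
\[
f_{\bh,\by}(\bx)=e^{\pr\by\bx}\prod_{k=1}^N\binom{x_k+h_k-1}{h_k-1},\qquad
\Box(\Phi,\bh)=\sum_{k=1}^N[0,h_k]\beta_k .
\]
Given a chamber $\ch$, let $Z(\ch,\by)$ be the finite set of
$p\in V_\C/2\pi i\Gamma$ such that the $\beta_k$ with
$e^{y_k+\pr{\beta_k}p}=1$ include a basis $\sigma$ with $\ch\subset C(\sigma)$.

\begin{theorem}[{\cite[Theorem 3.8]{SV}}]\label{thm:sums}
For $\lambda\in(\ch-\Box(\Phi,\bh))\cap\Gamma^*$, the sum
$\Sm[f_{\bh,\by},\Phi](\lambda)$ is equal to
\[
\sum_{p\in Z(\ch,\by)}e^{-\pr\lambda p}\,
J\left\langle\ch,\ \Tres\frac{e^{\pr\lambda z}}
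{\prod_{k=1}^N\bigl(1-e^{y_k+\pr{\beta_k}{p-z}}\bigr)^{h_k}}\right\rangle .
\]
\end{theorem}

\begin{proof}
Let $F=\prod_k(1-e^{y_k}e^{\beta_k})^{-h_k}$. The binomial series shows that
$\Sm[f_{\bh,\by},\Phi](\lambda)=\Coeff(r^+(F),\lambda)$. Apply \eqref{eq:elem}
with $\nu=\lambda$ to the sequence in which $\beta_k$ is repeated $h_k$ times.
This gives the stated formula with the sum extended over all $p$. By (T3), or
by \eqref{eq:BV} for a spanning subset of $\Delta$, the total residue at $p$
is a combination of fractions $f_\sigma$ in which $\sigma$ consists of forms
$\beta_k$ with $e^{y_k+\pr{\beta_k}p}=1$. So the terms with
$p\notin Z(\ch,\by)$ vanish.
\end{proof}

The case $\by=0$, $\bh=(1,\dots,1)$ is the formula for the vector partition
function \cite[Theorem 3.1]{SV}.

Each total residue in Theorem~\ref{thm:sums} involves only finitely many
Taylor coefficients of $e^{\pr\lambda z}$, so it is polynomial in $\lambda$.
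The functions $f_{\bh,\by}$ span the exponential-polynomial functions on
$\R^N$, and $\Box(\Phi,\bh)\supset\Box(\Phi)$. This proves
Theorem~\ref{thm:qual}.

\section{Appendix: Examples}

We write out Case 2 of the proof of Theorem~\ref{thm:red} in two instances,
with $\lambda=0$. Put $X_k=q_ke^{\beta_k}$ and $G=\prod_k(1-X_k)^{-1}$.
Follow the segment from $\bt$ to $\bt+\bfm$, and add up the identities behind
\eqref{eq:del}, one for each facet crossed. The result expresses
$(\bq^{-\bfm}-1)G$ through fractions with $N-1$ factors.

\subsection{The system $A_2$}

Let $\Gamma^*=\Z^2$, $\Phi=[e_1,e_2,e_1+e_2]$ and $\bfm=(1,1,-1)$. Take
$\bt=(\frac34,\frac12,\frac34)$, so that $a=(\frac32,\frac54)$. The segment
passes through the cubes indexed by $(0,0,0)$, $(1,0,0)$, $(1,1,0)$,
$(1,1,-1)$, and
\begin{multline*}
\Bigl(\frac{q_3}{q_1q_2}-1\Bigr)G=\frac{X_1^{-1}}{(1-X_2)(1-X_3)}\\
+\frac{X_1^{-1}X_2^{-1}}{(1-X_1)(1-X_3)}
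-\frac{X_1^{-1}X_2^{-1}}{(1-X_1)(1-X_2)} .
\end{multline*}
The induction hypothesis applies to the three terms because
\[
a-\beta_1=\tfrac34\beta_2+\tfrac12\beta_3,\qquad
a-\beta_1-\beta_2=\tfrac14\beta_1+\tfrac14\beta_3
=\tfrac12\beta_1+\tfrac14\beta_2 .
\]

\subsection{A system which is not unimodular}

Let $\Gamma^*=\Z$, $\Phi=[1,2]$ and $\bfm=(2,-1)$. Take
$\bt=(\frac12,\frac12)$, so that $a=\frac32$. The cubes are indexed by
$(0,0)$, $(1,0)$, $(1,-1)$, $(2,-1)$, and
\[
\Bigl(\frac{q_2}{q_1^2}-1\Bigr)G=\frac{X_1^{-1}}{1-X_2}
-\frac{X_1^{-1}}{1-X_1}+\frac{X_1^{-2}X_2}{1-X_2}.
\]
The translated zonotopes of the three terms are $[1,3]$, $[1,2]$ and $[0,2]$,
and each contains $a$.

For $\ch=\R_{>0}$, Theorem~\ref{thm:sums} has contributions from $p=0$ and
$p=\pi i$, and gives
\[
\Sm[1,\Phi](\lambda)=\frac\lambda2+\frac34+\frac{(-1)^\lambda}4
\qquad\text{for }\lambda>-3 .
\]
The right hand side vanishes at $\lambda=-1$ and $\lambda=-2$, as it must. At
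$\lambda=-3$, the first integer outside $\ch-\Box(\Phi)$, it equals $-1$ and
the formula fails.

\end{document}
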